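\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{bigrema}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\PR}{PR}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
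\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\mathsf b}
\newcommand{\nn}{\mathsf n}
\newcommand{\eps}{\varepsilon}

\title[Truncations of $p$-divisible groups with ramified action]{Truncations of $p$-divisible groups with ramified action and Pappas--Rapoport filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/\QQ_p$ be a finite extension with uniformizer $\pi$. Bijakowski and Hernandez proved that a $\mu$-ordinary $p$-divisible group with an action of $O_L$ and a Pappas--Rapoport filtration is determined by its $p$-torsion. We extend this to all Newton polygons. For every Pappas--Rapoport datum and every Newton polygon, we find exactly which truncations $G[\pi^m]\supset G[p]$ always determine the filtered group, and which ones always determine its isogeny class.

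We also compute the largest isomorphism number and the largest isogeny cutoff among the groups with given Hodge and Newton polygons, with no restriction on the level. When $L$ is ramified, these numbers are not functions of the gap between the two polygons. Finally, we find the smallest truncation that detects $\mu$-ordinarity. Its level is at most $\lfloor e/2\rfloor+1$, where $e$ is the ramification index.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over an algebraically closed field $k$ of characteristic $p$, the $p$-divisible group of an elliptic curve can be read off from its $p$-torsion. This fails in higher dimension, but it has been known since Manin \cite{Ma} that some finite truncation $G[p^m]$ is always enough. The least such $m$ is the isomorphism number of $G$, and the least $m$ for which $G[p^m]$ determines the isogeny class is the isogeny cutoff. Oort \cite{Oo} showed that each isogeny class contains a group with isomorphism number $1$.

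Upper bounds for these two numbers were conjectured by Traverso and studied in \cite{NV,Va,LNV}. If $G$ has codimension $c$ and Newton polygon $\nu$, Lau, Nicole and Vasiu \cite{LNV} prove that the isogeny cutoff is at most $\lceil\nu(c)\rceil$, or $\nu(c)+1$ if $\nu$ breaks at $c$, and that this is optimal. They also bound the isomorphism number of a non-ordinary group by $\lfloor2\nu(c)\rfloor$, which they show to be optimal for isoclinic groups. Xiao \cite{Xi} gave a bound for isoclinic $F$-crystals, and Viehmann and Wedhorn \cite{VW} gave bounds for truncated local $G$-shtukas.

The groups that occur on PEL Shimura varieties carry an action of the ring of integers of a finite extension $L$ of $\QQ_p$. For $L$ unramified, Moonen \cite{Mo} proved that the $\mu$-ordinary group is characterized by its $p$-torsion. For $L$ ramified, one works on the splitting models of Pappas and Rapoport \cite{PR}, whose points give triples $\underline G=(G,\iota,\Fil^\bullet)$ where $\Fil^\bullet$ is a filtration of $\omega_G$ of a fixed type $\mu$. Bijakowski and Hernandez \cite{BH} attach to such a triple three polygons $\Newt\ge\Hdg\ge\PR(\mu)$, and they construct Hasse invariants. Their main theorem says that the following are equivalent: $\Newt=\PR(\mu)$; the total Hasse invariant is non-zero; $G$ is isomorphic to an explicit group $X^{ord}$; $G[p]\simeq X^{ord}[p]$. Shen and Zheng \cite{SZ} later defined an Ekedahl--Oort stratification of splitting models by means of $F$-zips.

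We are concerned with the last equivalence, and we ask what replaces it on the other Newton strata. Let $\pi$ be a uniformizer of $L$, $e$ its ramification index and $f$ its residue degree. The difficulty for $e>1$ is already visible in rank one. If $F$ acts by $\pi^au$ with $u$ a unit, then $V$ acts by $p\pi^{-a}u^{-1}$, and $G[\pi^m]$ remembers $u$ only modulo $\pi^{m-\min(a,e-a)}$. So the group scheme $G[\pi^m]$ loses precision, by an amount that depends on the direction. This does not happen when $e=1$.

Let $G$ be a $p$-divisible group over $k$ of height $efh$ with an action of $O_L$. All morphisms are $O_L$-linear, and slopes are normalized by $v(\pi)=1$. The \emph{Hodge type} of $G$ is the family $a=(a_{\tau,i})$, with $0\le a_{\tau,1}\le\dots\le a_{\tau,h}\le e$, of the exponents of the elementary divisors of the modules $\omega_{G,\tau}$. Here $\tau$ runs through the $f$ embeddings of the residue field of $L$ in $k$. Put
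\[ H(r)=\sum_\tau\sum_{i\le r}a_{\tau,i},\]
and let $\nu$ be the Newton polygon of $F^f$ on a $\tau$-component of the Dieudonn\'e module. In the notation of \cite{BH}, $H=ef\Hdg$ and $\nu=ef\Newt$. A Pappas--Rapoport datum $(d_{\tau,j})_{1\le j\le e}$ defines the Hodge type $\mu_{\tau,i}=\#\{j: d_{\tau,j}>h-i\}$, whose polygon is $ef\PR(\mu)$.

We call $\nu$ \emph{admissible} for $a$ if it is convex with integral vertices, lies on or above $H$, and has the same end points. For such a pair we put
\[ g=\nu-H,\qquad \kappa_r=\max_\tau\,\min(a_{\tau,r},\,e-a_{\tau,r+1})\quad(0<r<h),\]
and we define
\begin{align*}
\bb(a,\nu)&=\max_{0<r<h}\ \begin{cases} g(r)+\kappa_r+1&\text{if $\nu$ breaks at $r$,}\\ \lceil g(r)\rceil+\kappa_r&\text{otherwise,}\end{cases}\\
\nn(a,\nu)&=\max_{0<r<h,\ |r'-r|\le1}\ \big(\lfloor g(r)+g(r')\rfloor+\kappa_r\big).
\end{align*}
Here $r$ and $r'$ are integers, and an empty maximum is $-\infty$. The truncation $G[\pi^m]$ carries the filtration of $\omega_G$ as soon as $m\ge e$, and we then write $\underline G[\pi^m]$. Our first result is the following.

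\begin{bigtheo}\label{thA}
Let $\mu$ be a Pappas--Rapoport datum, $\nu$ a polygon admissible for $\mu$, and $m\ge e$. Consider the triples $\underline G=(G,\iota,\Fil^\bullet)$ over $k$ with datum $\mu$ and Newton polygon $\nu$.
\begin{enumerate}
\item Each of them is determined up to isomorphism by $\underline G[\pi^m]$ if and only if $m\ge\nn(\mu,\nu)$.
\item For each of them the isogeny class of $G$ is determined by $\underline G[\pi^m]$ if and only if $m\ge\bb(\mu,\nu)$.
\end{enumerate}
In particular, the $p$-torsion determines every point of the Newton stratum if and only if $\nn(\mu,\nu)\le e$.
\end{bigtheo}

The $\mu$-ordinary case is $g=0$, where $\nn\le e/2$. Since $\kappa_r\le e/2$, the theorem shows more generally that $\underline G[p]$ determines $\underline G$ whenever $\Newt-\PR(\mu)\le1/(4f)$. No ordering of the $d_{\tau,j}$ is assumed.

\begin{bigrema}
The term $\kappa_r$ vanishes when $e=1$, and for $L=\QQ_p$ the formulas are those of \cite{LNV}. For $e>1$ the answer is not a function of $g$. Take $h=f=2$, $\mu_{\tau_1}=(0,e)$, $\mu_{\tau_2}=(s,s)$ and $\nu$ isoclinic. Then $g(1)=e/2$ for all $s$, while $\nn=e+\min(s,e-s)$. So the $p$-torsion suffices only for $s=0$ and $s=e$. On the other hand, for $h=2$ and $f=1$ it suffices for all $\mu$ and $\nu$.
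\end{bigrema}

Below the $p$-torsion we forget the filtration and fix the Hodge type. The \emph{isomorphism number} (resp.\ \emph{isogeny cutoff}) of $G$ is the least $m\ge1$ such that every $G'$ with $G'[\pi^m]\simeq G[\pi^m]$ is isomorphic (resp.\ isogenous) to $G$. Put
\begin{gather*}
\rho_i=\max_\tau\,\min(a_{\tau,i},e-a_{\tau,i}),\qquad m_0(a)=\min\big(1+\max_i\rho_i,\ \lceil e/2\rceil\big),\\
\nn'(a,\nu)=\max_{0<r<h}\big(\lfloor g(r)\rfloor+\max(\rho_r,\rho_{r+1})\big).
\end{gather*}

\begin{bigtheo}\label{thB}
Let $a$ be a Hodge type and $\nu$ a polygon admissible for $a$. Among the groups with Hodge type $a$ and Newton polygon $\nu$, the largest isogeny cutoff is $\max(m_0,\bb)$, and the largest isomorphism number is $\max(m_0,\bb,\nn,\nn')$.
\end{bigtheo}

Finally, the $p$-torsion in the theorem of \cite{BH} can be replaced by a smaller subgroup, and we find the smallest one.

\begin{bigtheo}\label{thC}
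Let $\mu$ be a Pappas--Rapoport datum, with associated integers $\kappa_r$, and let $m\ge1$. The following are equivalent.
\begin{enumerate}
\item Every group $G$ that satisfies the Pappas--Rapoport condition for $\mu$ and has $G[\pi^m]\simeq X^{ord}[\pi^m]$ is isomorphic to $X^{ord}$.
\item One has $m>\kappa_r$ for every $r$ at which $\PR(\mu)$ breaks.
\end{enumerate}
In particular $m=\lfloor e/2\rfloor+1$ is always enough.
\end{bigtheo}

Several parts of the proof follow known lines. The reduction to a linear equation, solved through the slope decomposition, is Vasiu's method of level torsion \cite{Va}, and its converse is proved in \cite{LNV,Ni,Xi2} for the usual truncations. The count of orbit dimensions is in the spirit of \cite{GV}. The extremal examples are modelled on the cyclic Dieudonn\'e modules of \cite{LNV}.

To account for the loss of precision we need bounds on the individual entries of the slope projectors and of the iterates of $F$. We obtain them from the minors of the resolvent $(1-F^fT)^{-1}$, a matrix over a skew field. These bounds refine estimates of the kind given by Katz \cite[\S1.5]{Ka}. One diagonal entry escapes this method. We treat it by a commutation identity and a concavity argument. Polarizations are not considered in this article.

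The article is organized as follows. In the first part we describe the groups that have a given truncation, and we linearize the problem. In the second part we study the resolvent. The third part contains the upper bounds, and the fourth shows that they are attained. The last part deals with $\mu$-ordinary groups.

\section{Polygons and truncations}

\subsection{$F$-crystals with action}

Fix an embedding $\tau_0$. Let $O=W(k)\otimes_{W(k_L),\tau_0}O_L$, where $k_L$ is the residue field of $L$, and let $K=O[1/\pi]$, with valuation $v$. We write $\sigma$ for the $f$-th power of Frobenius. It is an automorphism of $K$ with fixed field $L$, and it induces $x\mapsto x^q$ on $k$, where $q=p^f$. A matrix is \emph{integral} if its entries lie in $O$.

Let $M=\bigoplus M_\tau$ be the contravariant Dieudonn\'e module of $G$. For $t\in\ZZ$, let $M_t$ be the component indexed by the $t$-th Frobenius twist of $\tau_0$, regarded as an $O$-module through the $t$-th power of Frobenius. It is free of rank $h$, the map $F:M_{t-1}\to M_t$ is linear, and the identity $M_t\to M_{t-f}$ is $\sigma$-linear. We use $t$ modulo $f$ in place of $\tau$. The origin $\tau_0$ may be shifted at will.

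\begin{defi}
A family of matrices $(y_t)_{t\in\ZZ}$ is \emph{periodic} if $y_{t-f}=\sigma(y_t)$. A \emph{chain} of length $f$ is a periodic family $A=(A_t)$ in $\GL_h(K)$. We write $\cM$ for the ring of integral periodic families. Its unit group acts on chains by $(y\cdot A)_t=y_tA_ty_{t-1}^{-1}$.
\end{defi}

Taking the matrices of $F$ identifies the isomorphism classes of groups with the orbits of chains for which $A_t$ and $pA_t^{-1}$ are integral. The truncation $G[\pi^m]$ corresponds to $(M/\pi^m,F,V)$. Hence $G'[\pi^m]\simeq G[\pi^m]$ if and only if $G'$ is given by a chain in
\[ \cX_m(A)=\{A' : A'_t\equiv A_t\ \text{ and }\ pA_t'^{-1}\equiv pA_t^{-1}\bmod\pi^m\ \text{ for all }t\}.\]

The integers $a_{t,i}$ are the valuations of the elementary divisors of $A_t$. We put
\[ H_t(r)=\sum_{i\le r}a_{t,i},\qquad \alpha_i=\sum_{t=1}^fa_{t,i},\]
so that the $\alpha_i$ are the slopes of $H$. We say that $A$ is \emph{normalized} if $A_t\in\pi^{a_t}\GL_h(O)$ for all $t$, where $\pi^{a_t}$ is the diagonal matrix with entries $\pi^{a_{t,i}}$. Every orbit contains a normalized chain. We also put
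\[ \kappa_{t,r}=\min(a_{t,r},e-a_{t,r+1}),\qquad \rho_{t,i}=\min(a_{t,i},e-a_{t,i}).\]

For $s\ge t$ let $A(s,t)=A_s\cdots A_{t+1}$ and $A(t,s)=A(s,t)^{-1}$. Put $B_t=A(t,t-f)$. The polygon $\nu$ is the Newton polygon of the isocrystal $(K^h,B_t\sigma)$, and its slopes are written $\nu_1\le\dots\le\nu_h$. It determines the isogeny class by the Dieudonn\'e--Manin theorem, and it is admissible for $a$ by \cite[\S1.3]{BH}. We write $P^\lambda_t$, $P_t^{>\lambda}$, etc.\ for the projectors onto the parts of slope $\lambda$, of slopes $>\lambda$, etc. They are compatible with the maps $A(s,t)$. By convention $a_{t,i}$, $\alpha_i$ and $\nu_i$ equal $-\infty$ for $i=0$ and $+\infty$ for $i=h+1$.

The \emph{dual} chain is $A_t^\vee=p\cdot{}^{\mathsf t}\!A_t^{-1}$, with the order of the basis reversed. Duality respects isomorphisms and truncations. It replaces $a_{t,i}$, $\nu_i$, $g(r)$, $\kappa_r$ and $\rho_i$ by $e-a_{t,h+1-i}$, $ef-\nu_{h+1-i}$, $g(h-r)$, $\kappa_{h-r}$ and $\rho_{h+1-i}$.

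\subsection{The Pappas--Rapoport condition}

Following \cite[\S1.2]{BH}, a Pappas--Rapoport filtration for the datum $(d_{t,j})$ consists of lattices
\[ FM_{t-1}=\Fil^{[0]}M_t\subset\Fil^{[1]}M_t\subset\dots\subset\Fil^{[e]}M_t=M_t\]
whose $j$-th quotient is killed by $\pi$ and has dimension $d_{t,j}$. Choosing bases of all these lattices gives a chain $\widetilde A$ of length $ef$, which we call the \emph{refined chain}. It has Newton polygon $\nu$, and its polygon $H$ is that of $\mu$. When two Hodge types are present, we distinguish their invariants by an exponent.

\begin{lemm}\label{monotone}
A group of Hodge type $\mu$ admits a filtration for the datum $\mu$. If a group of Hodge type $a$ admits such a filtration, then for $0<r<h$
\[ \kappa_r^a-H^a(r)\le\kappa_r^\mu-H^\mu(r).\]
\end{lemm}

\begin{proof}
The matrix $\pi^{\mu_t}$ is the product of the commuting matrices $\mathrm{diag}(1^{h-d_{t,j}},\pi^{d_{t,j}\text{ times}})$. This gives the first assertion. The $r$-th exterior power of the $j$-th inclusion is divisible by $\pi^{\max(0,r-h+d_{t,j})}$, so $H^a_t\ge H_t^\mu$ for all $t$. The inequality now follows from
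\[ \kappa_{t,r}-H(r)=\min\big(-H_t(r-1),\,e-H_t(r+1)\big)-\sum_{s\not\equiv t}H_s(r),\]
where $s$ runs through the other classes modulo $f$.
\end{proof}

Let $\cM^{\Fil}\subset\cM$ be the subring preserving the filtration. It contains $p\cM$. If $m\ge e$ and $A'\in\cX_m(A)$, then $A'_tO^h=A_tO^h$, so the same lattices form a filtration for $A'$. Thus $\underline G$ is determined by $\underline G[\pi^m]$ if and only if $\cX_m(A)$ lies in a single orbit of $(\cM^{\Fil})^\times$.

\subsection{Groups with the same truncation}

The inequality $m\ge m_0(a)$ means that $[m,e-m]$ contains no $a_{t,i}$, except possibly when this interval is reduced to the point $m=e/2$.

\begin{lemm}\label{small}
If $1\le m<m_0(a)$, no group of Hodge type $a$ is determined up to isogeny by its truncation of level $m$.
\end{lemm}

\begin{proof}
Some $a_{t,i}$ lies in $[m,e-m]$, and this interval contains another integer. Substitute this integer for $a_{t,i}$ in $A_t=\pi^{a_t}U$. The truncation is unchanged, but the dimension of the group changes.
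\end{proof}

Let $\cL_m(A)$ be the group of periodic families $x$ with $x_tA_t\equiv0$ and $pA_t^{-1}x_t\equiv0$ modulo $\pi^m$. For $A$ normalized, this says that the entry $(i,j)$ of $x_t$ has valuation at least $m-w_t(i,j)$, where
\[ w_t(i,j)=\min(a_{t,j},\,e-a_{t,i}).\]
We write $e_i$ for the standard basis, $e_j^*$ for the dual basis, and $E_{ij}=e_ie_j^*$.

\begin{defi}
An \emph{elementary modification of level $m$} consists in normalizing $A$ and then replacing $A_t$, for one class $t$ modulo $f$, by $(1+\eps E_{ij})A_t$. We require that $v(\eps)\ge m-w_t(i,j)$, and that $1+\eps$ be a unit if $i=j$.
\end{defi}

Such a modification stays in $\cX_m(A)$. In what follows we regard $O/\pi^n$ as the set of $k$-points of a perfect affine space, by means of Teichm\"uller expansions. Dimension and irreducibility refer to this structure.

\begin{prop}\label{factor}
Let $m\ge m_0(a)$.
\begin{enumerate}
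\item Every $A'\in\cX_m(A)$ has Hodge type $a$, and it is obtained from $A$ by finitely many elementary modifications of level $m$.
\item For $n\ge m$, the image $\cX_{m,n}$ of $\cX_m(A)$ under $A'\mapsto(A',pA'^{-1})\bmod\pi^n$ is constructible and irreducible, of dimension $fh^2(n-m)$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat each $t$ separately and omit it. After multiplying on the right by an element of $\GL_h(O)$, we have $A=\pi^a$. Put $\pi^{a'}=p\pi^{-a}$, and group the indices into blocks according to the value of $a_i$. All congruences are modulo $\pi^m$. Consider the following subgroups of $\GL_h(O)$:
\begin{itemize}
\item $\cU^-_m$, the block lower unitriangular $u$ with $u\pi^a\equiv\pi^a$ and $\pi^{a'}u\equiv\pi^{a'}$;
\item $\cU^+_m$, the block upper unitriangular $u$ with $\pi^au\equiv\pi^a$ and $u\pi^{a'}\equiv\pi^{a'}$;
\item $\cT_m$, the block diagonal $z$ with $z\pi^a\equiv\pi^a$ and $z\pi^{a'}\equiv\pi^{a'}$.
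\end{itemize}
We claim that $\cX_m(\pi^a)=\cU_m^-\,\cT_m\,\pi^a\,\cU_m^+$. The factors are then unique, and the inclusion $\supset$ is immediate.

Let $A'\in\cX_m(\pi^a)$. Apply Gaussian elimination, from the upper left corner, to the blocks with $a_i<m$. The multipliers are integral, and the Schur complement $S$ is $\equiv0$. The matrix $pS^{-1}$ is the lower right corner of $pA'^{-1}$. In it we eliminate, from the lower right corner, the blocks with $e-a_i<m$. Only a block with $a_i=m=e/2$ can remain. The Schur complement there is $pS'^{-1}\equiv0$, where $S'$ is the upper left corner of $S$. As $S'\equiv0$ too, $\pi^{-m}S'$ is invertible over $O$.

We have obtained $A'=u^-z\pi^au^+$ with $u^\pm,z\in\GL_h(O)$. The first elimination shows that $u^-\pi^a$, $z\pi^a$ and $\pi^au^+$ are $\equiv\pi^a$, since the blocks with $a_i\ge m$ impose no condition. Applying the same argument to $pA'^{-1}$, whose factorization is unique, gives the three other congruences. This proves the claim.

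Each of the three groups is generated by the matrices $1+\eps E_{ij}$ that it contains. If $u\in\cU_m^+$ is such a matrix, left multiplication by $\pi^au\pi^{-a}$ is an elementary modification of any matrix in $\pi^a\GL_h(O)$. So is left multiplication by a generator of $\cT_m$. We therefore reach $C=z\pi^au^+$. Write $u^-=u_1\cdots u_N$ as a product of generators. The passage from $u_1\cdots u_{l-1}C$ to $u_1\cdots u_lC$ is elementary in the basis formed by the columns of $u_1\cdots u_{l-1}$. This proves (1).

By the claim at level $n$, the set $\cX_{m,n}$ is the injective image of
\[ \cU_m^-/\cU_n^-\times\cT_m/\cT_n\times\cU^+_n\backslash\cU^+_m.\]
These are homogeneous spaces under connected groups, of total dimension $h^2(n-m)$.
\end{proof}

\subsection{Linearization}

Let $\varphi=\varphi_A$ act on periodic families by $(\varphi y)_t=A_ty_{t-1}A_t^{-1}$. Write $x=x^++x^0+x^-$, where
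\begin{equation}\label{slopes}
x^+=\sum_\lambda P^{>\lambda}xP^\lambda,\qquad x^0=\sum_\lambda P^{\lambda}xP^\lambda,\qquad x^-=\sum_\lambda P^{<\lambda}xP^\lambda.
\end{equation}

\begin{lemm}\label{solve}
Suppose that $\cM$ contains $\varphi^nx^+$ for $n\ge0$, $\varphi^nx^-$ for $n<0$, and $\varphi^nx^0$ for all $n\in\ZZ$. Then $x\in(1-\varphi)\cM$. In particular $(1-\varphi)\cM\supset\pi^N\cM$ for $N$ large.
\end{lemm}

\begin{proof}
The series $\sum_{n\ge0}\varphi^nx^+$ and $-\sum_{n<0}\varphi^nx^-$ converge in $\cM$, and $1-\varphi$ maps them to $x^+$ and $x^-$. The families $y=y^0$ such that $\varphi^ny\in\cM$ for all $n$ form an $O$-module of finite type (in the coordinates $y_1,\dots,y_f$). On it $\varphi^f$ is $\sigma$-linear and bijective, so $1-\varphi^f$ is surjective by Lang's theorem. Hence $1-\varphi$ is surjective too.
\end{proof}

\begin{prop}\label{criterion}
Let $m\ge m_0(a)$ and $\cM'=\cM$, or let $m\ge e$ and $\cM'=\cM^{\Fil}$.
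\begin{enumerate}
\item If $\cX_m(A)$ lies in one orbit of $\cM'^\times$, then $\cL_m(A)\subset(1-\varphi_A)\cM'$.
\item If $\cL_m(A')\subset(1-\varphi_{A'})\cM'$ for all $A'\in\cX_m(A)$, then $\cX_m(A)$ lies in one orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cE_n=\{y\in\cM':(1-\varphi)y\in\cL_n(A)\}$. This is the ring of elements of $\cM'$ that commute with $F$ and $V$ modulo $\pi^n$. Let $n\ge\max(m,e)$. The group $(\cE_m/\pi^n\cM)^\times$ acts on $\cX_{m,n}$, and the stabilizer of $A$ is $(\cE_n/\pi^n\cM)^\times$. These unit groups are open in the corresponding rings. So the orbit of $A$ has the dimension of $\cE_m/\cE_n$.

The map $1-\varphi$ embeds $\cE_m/\cE_n$ in $\cL_m/\cL_n$, which is a connected group of dimension $fh^2(n-m)$. By Proposition \ref{factor}, the orbit of $A$ is therefore dense in $\cX_{m,n}$ if and only if $\cL_m\subset(1-\varphi)\cM'+\cL_n$. For $n$ large, $\cL_n\subset(1-\varphi)p\cM$ by Lemma \ref{solve}. This gives (1).

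In (2) all the orbits are dense, so there is only one. Given $A'\in\cX_m(A)$, the set of elements of $(\cM'/\pi^n\cM)^\times$ that carry $A$ to $A'$ in $\cX_{m,n}$ is thus a coset of a closed subgroup. The images of these cosets at any fixed level are closed and decreasing, so they stabilize. Their inverse limit is therefore not empty.
\end{proof}

\section{The resolvent}

In \S\ref{construction} and \S\ref{minors} the length of the chain is arbitrary, so the results also apply to refined chains.

\subsection{Construction}\label{construction}

Let $\DD$ be the skew field of fractions of the ring $K[T]$ in which $Tz=\sigma(z)T$ for $z\in K$. For real $\theta$, the formula
\[ v_\theta\Big(\sum z_nT^n\Big)=\min_n\big(v(z_n)-n\theta\big)\]
defines a valuation on $\DD$, which depends continuously on $\theta$. For a square matrix $X$ over $\DD$, we write $v_\theta\det X$ for the valuation of its Dieudonn\'e determinant \cite{Di}. It is additive in products, and it is computed by Gaussian elimination. We will use three properties.
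\begin{itemize}
\item[(D1)] If $v_\theta(X_{ij})\ge x_i+y_j$ for all $i,j$, then $v_\theta\det X\ge\sum x_i+\sum y_j$. To see this, eliminate with a pivot that minimizes $v_\theta(X_{ij})-x_i-y_j$.
\item[(D2)] For $X$ of size $2$, one has $v_\theta(X_{12})+v_\theta(X_{21})\ge\min\big(v_\theta(X_{11})+v_\theta(X_{22}),\,v_\theta\det X\big)$.
\item[(D3)] If $X$ has entries in $K[T]$ and is invertible over $\DD$, then $\theta\mapsto v_\theta\det X$ is concave and piecewise affine with integer slopes. Indeed, the Euclidean algorithm makes $X$ triangular over $K[T]$.
\end{itemize}

Let $D$ be the matrix of size $fh$ defined by $(Dy)_t=y_t-A_ty_{t-1}$ for $1\le t\le f$, where $y_0=Ty_f$. Elimination reduces $D$ to $1-B_fT$. In a Dieudonn\'e--Manin basis, it further reduces $1-B_fT$ to a product of binomials $1-\pi^dT^n$. Hence
\begin{equation}\label{detD}
v_\theta\det D=\nu^*(\theta):=\min_{0\le r\le h}\big(\nu(r)-r\theta\big).
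\end{equation}
The function $\nu^*$ determines $\nu$. Put
\[ g_\theta(r)=\nu^*(\theta)+r\theta-H(r),\qquad \delta(\theta)=\max_rg_\theta(r)\ge0.\]
We have $g_\theta(r)\le g(r)$, with equality if and only if $\nu_r\le\theta\le\nu_{r+1}$.

\begin{defi}
The \emph{resolvent} of $A$ is $\Gamma=D^{-1}$. Its blocks are written $\Gamma_{s,t}$, for $1\le s,t\le f$. Its diagonal blocks are $R_t=(1-B_tT)^{-1}$.
\end{defi}

One has $R_t=A_tR_{t-1}A_t^{-1}$. If $\theta$ is not a slope of $\nu$, define for $s,t\in\ZZ$
\[ \cG_\theta(s,t)=A(s,t)P_t^{>\theta}\ \ (s\ge t),\qquad \cG_\theta(s,t)=-A(s,t)P_t^{<\theta}\ \ (s<t).\]
Then $\cG_\theta(s,t)-A_s\cG_\theta(s-1,t)$ is $1$ for $s=t$ and $0$ otherwise. It follows that
\begin{equation}\label{green}
\Gamma_{s,t}=\sum_{n\in\ZZ}\cG_\theta(s,t-nf)\,T^n
\end{equation}
in the completion of $\DD$ for $v_\theta$. The series converges because $\theta$ is not a slope, and the valuation of each of its entries is the least valuation of a term. The function $\cG_\theta$ is constant between consecutive slopes. We write $\cG_{\lambda-}$ and $\cG_{\lambda+}$ for its values on the two sides of a slope $\lambda$. For all $s$ and $t$,
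\begin{equation}\label{jump}
\cG_{\lambda-}(s,t)-\cG_{\lambda+}(s,t)=A(s,t)P_t^\lambda .
\end{equation}

\subsection{Minors}\label{minors}

Given $\theta$, we choose $c\in\{0,\dots,h\}$ with $\alpha_c\le\theta\le\alpha_{c+1}$. Then $\delta(\theta)=g_\theta(c)$. A \emph{splitting} of $\theta$ is a decomposition $\theta=\theta_1+\dots+\theta_f$ with $a_{t,c}\le\theta_t\le a_{t,c+1}$. We then put $\vartheta_t=\theta_1+\dots+\theta_t$.

Let $\Pi$ be the diagonal matrix whose entry at $(t,i)$ is $1$ for $i>c$ and $0$ for $i\le c$. Put $\Gamma'=\Gamma-\Pi$, and let $R'_t$ be its diagonal blocks. We write $x_+=\max(x,0)$.

\begin{lemm}\label{hadamard}
Fix a splitting of $\theta$.
\begin{enumerate}
\item For integral rows $\xi_1,\dots,\xi_N$, integral columns $u_1,\dots,u_N$, and any indices $s_i,t_j$,
\[ v_\theta\det\big(\xi_i\Gamma_{s_i,t_j}u_j\big)_{i,j}\ge-\delta(\theta)+\sum_i(\vartheta_{s_i}-\vartheta_{t_i}).\]
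\item If $A$ is normalized, the square submatrix $X$ of $\Gamma'$ with set of rows $J$ and set of columns $I$ satisfies
\[ v_\theta\det X\ge-\delta(\theta)+\sum_{(s,j)\in J}\big(\vartheta_s+(a_{s,j}-\theta_s)_+\big)+\sum_{(t,i)\in I}\big(-\vartheta_t+(\theta_t-a_{t,i})_+\big).\]
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $A$ is normalized in (1) as well. In both cases the matrix has the form $CD^{-1}E$, and
\[ v_\theta\det(CD^{-1}E)=v_\theta\det\begin{pmatrix}D&E\\C&0\end{pmatrix}-\nu^*(\theta).\]
We apply (D1). Give the row $(t,i)$ of $D$ the weight $\vartheta_t-(\theta_t-a_{t,i})_+$, and the column $(t,i)$ the weight $-\vartheta_t$. These weights satisfy the hypothesis of (D1) for $D$, because the $i$-th row of $A_t$ is divisible by $\pi^{a_{t,i}}$. Their sum is $H(c)-c\theta=\nu^*(\theta)-\delta(\theta)$.

In (1), give the additional rows and columns the weights $\vartheta_{s_i}$ and $-\vartheta_{t_j}$. In (2), $E$ consists of columns of the identity, and $C$ consists of rows of $1-\Pi D$. The row $(s,j)$ of $1-\Pi D$ is a row of the identity if $j\le c$. If $j>c$ it is the $j$-th row of $A_s$, multiplied by $T$ when $s=1$. So we may give the additional rows and columns the weights that appear in the statement.
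\end{proof}

For a column $u$ and a row $\xi$ over $K$, define
\[ \Lambda_{t,\theta}(u,\xi)=-\min_{s,l,l'}\Big(v_\theta\big(e_l^*\Gamma_{s,t}u\big)+v_\theta\big(\xi(\Gamma-1)_{t,s}e_{l'}\big)\Big).\]

\begin{lemm}\label{loss}
Let $x$ be the periodic family supported on the class of $t$ with $x_t=\eps u\xi$, where $\eps\in K$. If $v(\eps)+1>\Lambda_{t,\theta}(u,\xi)$ for all $\theta$, then $x\in(1-\varphi)\cM$.
\end{lemm}

\begin{proof}
Write $s\in\ZZ$ as $s_0+nf$ with $1\le s_0\le f$. By \eqref{green}, $\sigma^n(\cG_\theta(s,t)u)$ is the coefficient of $T^n$ in $\Gamma_{s_0,t}u$. Likewise $\xi(\cG_\theta(t,s)-1_{s=t})$ is the coefficient of $T^{-n}$ in $\xi(\Gamma-1)_{t,s_0}$. Let $\theta$ tend to a slope $\lambda$ from either side. We find that the four matrices
\[ \cG_{\lambda\pm}(s,t)\,x_t\,\big(\cG_{\lambda\pm}(t,s)-1_{s=t}\big)\]
have entries of valuation at least $v(\eps)-\Lambda_{t,\lambda}(u,\xi)>-1$. They are therefore integral.

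By \eqref{slopes} and \eqref{jump}, the matrix $A(s,t)x_t^0A(t,s)$ is a $\ZZ$-linear combination of such matrices. The same holds for $x^+$ when $s\ge t$, and for $x^-$ when $s<t$. Now apply Lemma \ref{solve}.
\end{proof}

\begin{lemm}\label{twobounds}
\begin{enumerate}
\item If $A$ is normalized, then for every splitting
\[ \Lambda_{t,\theta}(e_i,e_j^*)\le2\delta(\theta)-(\theta_t-a_{t,i})_+-(a_{t,j}-\theta_t)_+.\]
\item If $u$ and $\xi$ are integral, then $\Lambda_{t,\theta}(u,\xi)\le\delta(\theta)+\max\big(0,-v_\theta(\xi R_tu)\big)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $i\le c$, the column $(t,i)$ of $\Gamma$ is that of $\Gamma'$. For $i>c$ they differ by an entry $1$, and then $(\theta_t-a_{t,i})_+=0$. In both cases its entries in the block $s$ have valuation at least $\vartheta_s-\vartheta_t-\delta(\theta)+(\theta_t-a_{t,i})_+$, by Lemma \ref{hadamard}(2). In the same way, the entries of the row $(t,j)$ of $\Gamma-1$ have valuation at least $\vartheta_t-\vartheta_s-\delta(\theta)+(a_{t,j}-\theta_t)_+$. This gives (1).

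For (2), apply (D2) to
\[ \begin{pmatrix}\xi R_tu&\xi\Gamma_{t,s}e_{l'}\\ e_l^*\Gamma_{s,t}u&e_l^*R_se_{l'}\end{pmatrix}.\]
Its determinant and its last entry have valuation at least $-\delta(\theta)$, by Lemma \ref{hadamard}(1). Replacing $\Gamma_{t,s}$ by $(\Gamma-1)_{t,s}$ matters only for $s=t$, and is harmless since $v_\theta(e_l^*R_tu)\ge-\delta(\theta)$.
\end{proof}

\subsection{The entries of a diagonal block}

Let $A$ be the normalized chain of a group. We fix $t$ and write $a_i$, $w$, $R$, $R'$ for $a_{t,i}$, $w_t$, $R_t$, $R'_t$. Put
\[ \beta(\theta)=\max_{0<r<h}\big(g_\theta(r)+\kappa_r\big).\]

\begin{lemm}\label{numerical}
\begin{enumerate}
\item If $m\ge\bb(a,\nu)$ and $\theta$ is irrational, then $\beta(\theta)<m$.
\item If $m\ge\nn(a,\nu)$, then $\delta(\theta)+\beta(\theta)<m+1$ for all $\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
For irrational $\theta$, one has $g_\theta(r)<g(r)$ unless $r$ is a vertex of $\nu$. This gives (1).

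For (2), it suffices to see that the maximum defining $\beta(\theta)$ is attained at some $r$ with $|r-c|\le1$. We have $g_\theta(r+1)-g_\theta(r)=\theta-\alpha_{r+1}$, and both $\kappa_{r+1}-\kappa_r$ and $\kappa_{r-1}-\kappa_r$ are at most $\alpha_{r+1}-\alpha_r$. So $g_\theta(r)+\kappa_r$ is non-increasing for $r\ge c+1$ and non-decreasing for $r\le c-1$.
\end{proof}

\begin{defi}
The pair $(i,j)$ is \emph{exceptional} for $\theta$ in the following two cases:
\begin{itemize}
\item $i=j=c$ and $\theta<\alpha_c+(a_{c+1}-a_c)$;
\item $i=j=c+1$ and $\theta>\alpha_{c+1}-(a_{c+1}-a_c)$.
\end{itemize}
\end{defi}

\begin{lemm}\label{generic}
If $(i,j)$ is not exceptional, there is a splitting such that
\[ \delta(\theta)+w(i,j)-(\theta_t-a_i)_+-(a_j-\theta_t)_+\le\beta(\theta).\]
In particular $w(i,j)-v_\theta(R'_{ji})\le\beta(\theta)$.
\end{lemm}

\begin{proof}
Call the left side $Y$. If $j\le c<i$, then $Y=g_\theta(c)+\min(a_j,e-a_i)$. If $i\le c<j$, then $Y=g_\theta(c)+\min(a_i,e-a_j)$. In both cases $Y\le g_\theta(c)+\kappa_c$.

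Suppose that $i,j\le c$. Then $Y=g_\theta(c)+\min(a_i+a_j,e)-\theta_t$. If $\theta\ge\alpha_c+a_{c+1}-a_c$, we may take $\theta_t=a_{c+1}$, and then $Y\le g_\theta(c)+\kappa_c$. Otherwise take $\theta_t=a_c+\theta-\alpha_c$. Since $(i,j)\ne(c,c)$,
\[ Y=g_\theta(c-1)+\min(a_i+a_j,e)-a_c\le g_\theta(c-1)+\kappa_{c-1}.\]
The case $i,j>c$ is dual to this one. The last assertion follows from Lemma \ref{hadamard}(2).
\end{proof}

For an exceptional pair the bound given by the minors is too weak, and another argument is needed.

\begin{prop}\label{diagonal}
Let $1\le i\le h$ and $\gamma=R_{ii}$. Put $\Delta^-=a_i-a_{i-1}$, $\Delta^+=a_{i+1}-a_i$ and
\[ \omega(\theta)=\min\big(\Delta^--g_\theta(i-1),\ \Delta^+-g_\theta(i)\big).\]
Then $\omega(\theta)\ge\rho_{t,i}-\beta(\theta)$, and the following hold.
\begin{enumerate}
\item If $\alpha_i\le\theta<\alpha_i+\Delta^+$, then $v_\theta(\gamma)\ge\min(0,\omega(\theta))$. If moreover $\omega(\theta)>0$, $\theta\neq\alpha_i$ and $\theta\notin[\nu_{i-1},\nu_i]$, then $v_\theta(\gamma)>0$.
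\item If $\alpha_i-\Delta^-<\theta\le\alpha_i$, then $v_\theta(\gamma-1)\ge\min(0,\omega(\theta))$. If moreover $\omega(\theta)>0$, $\theta\ne\alpha_i$ and $\theta\notin[\nu_i,\nu_{i+1}]$, then $v_\theta(\gamma-1)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The first inequality follows from $\rho_{t,i}-\Delta^-\le\kappa_{t,i-1}$ and $\rho_{t,i}-\Delta^+\le\kappa_{t,i}$.

Consider the anti-automorphism of $\DD$ that fixes $K$ and sends $T$ to $p^{-f}T^{-1}$. It exchanges $v_\theta$ and $v_{ef-\theta}$. Combined with transposition, it sends $R$ to $1-R^\vee$, where $R^\vee$ is attached to the dual chain. So (2) is dual to (1). We prove (1), taking $c=i$. We may assume that $\gamma\ne0$. Let $\Delta=\min(\Delta^-,\Delta^+)$.

\emph{The point $\theta=\alpha_i$.} Use the splitting $\theta_s=a_{s,i}$, and write $\delta=\delta(\alpha_i)$. For $l\ne i$, the entry $R'_{ll}$ and the principal minor of $R'$ on $\{i,l\}$ have valuation at least $\Delta-\delta$, by Lemma \ref{hadamard}(2). By (D2),
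\[ v_\theta(R_{il}R_{li})\ge\min(0,v_\theta(\gamma))+\Delta-\delta.\]
Choose $z\in O$ with $z-\sigma(z)=1$. Then $(1-B_tT)z-\sigma(z)(1-B_tT)=1$. Multiplying by $R$ on both sides gives $R^2=zR-R\sigma(z)$, and hence
\[ \gamma^2=z\gamma-\gamma\sigma(z)-\sum_{l\ne i}R_{il}R_{li}.\]
If $v_\theta(\gamma)<0$, this forces $2v_\theta(\gamma)\ge v_\theta(\gamma)+\Delta-\delta$. Thus
\begin{equation}\label{ward}
v_{\alpha_i}(\gamma)\ge\min\big(0,\Delta-\delta(\alpha_i)\big).
\end{equation}

\emph{Interpolation.} The function $\psi(\theta)=v_\theta(\gamma)+\nu^*(\theta)$ is the valuation of a minor of $D$. By (D3) it is concave with integer slopes. Lemma \ref{hadamard}(2), with $\theta_t=a_i+\theta-\alpha_i$, gives
\begin{equation}\label{crude}
\psi(\theta)\ge H(i-1)-(i-1)\theta\qquad\text{for }\alpha_i\le\theta\le\alpha_i+\Delta^+ .
\end{equation}
Suppose first that the slope of $\psi$ to the right of $\theta$ is at most $-i$. Then $\Delta^+$ is finite, by \eqref{crude} and concavity. Put $\theta'=\alpha_i+\Delta^+$. Using \eqref{crude} at $\theta'$, we get
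\[ \psi(\theta)\ge\psi(\theta')+i(\theta'-\theta)\ge H(i)-i\theta+\Delta^+ .\]
This says that $v_\theta(\gamma)\ge\Delta^+-g_\theta(i)\ge\omega(\theta)$.

Otherwise the slopes of $\psi$ on $[\alpha_i,\theta]$ are at least $1-i$, so $\psi(\theta)\ge\psi(\alpha_i)-(i-1)(\theta-\alpha_i)$. By \eqref{ward}, $\psi(\theta)$ is at least the minimum of the numbers
\[ y=H(i-1)-(i-1)\theta+\Delta,\qquad y_r=\nu(r)-r\theta+(r-i+1)(\theta-\alpha_i)\quad(0\le r\le h).\]
We have $y-\nu^*(\theta)=\Delta-g_\theta(i-1)\ge\omega(\theta)$, because $g_\theta(i-1)\le g_\theta(i)$. For $r\le i-2$ we have $y_r\ge y$, because
\[ \nu(r)-r\alpha_i\ge H(r)-r\alpha_i\ge H(i-1)-(i-1)\alpha_i+\Delta^-.\]
For $r\ge i-1$ we have $y_r\ge\nu^*(\theta)$. This last inequality is strict if $r\ge i$ and $\theta>\alpha_i$, and also if $r=i-1$ and $\theta\notin[\nu_{i-1},\nu_i]$.
\end{proof}

\begin{coro}\label{entries}
If $(i,i)$ is exceptional for $\theta$, then $w(i,i)-v_\theta(R'_{ii})\le\max(\rho_{t,i},\beta(\theta))$.
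\end{coro}

\begin{proof}
We have $w(i,i)=\rho_{t,i}$. The entry $R'_{ii}$ is $\gamma$ if $i=c$, and $\gamma-1$ if $i=c+1$.
\end{proof}

\section{Upper bounds}

\subsection{Isogeny classes}

\begin{prop}\label{isogeny}
Let $A$ have Hodge type $a$ and Newton polygon $\nu$, and let $m\ge\max(m_0(a),\bb(a,\nu))$. Then every chain in $\cX_m(A)$ has Newton polygon $\nu$.
\end{prop}

\begin{proof}
By Proposition \ref{factor}, it is enough to treat one elementary modification $(1+\eps E_{ij})A_t$. Let $D'$ be the new matrix. Then $D'\Gamma$ differs from the identity in a single row, and the diagonal entry of that row is
\[ Q=1-\eps(R-1)_{ji}.\]
By \eqref{detD}, it suffices to show that $v_\theta(Q)=0$ for irrational $\theta$. For such $\theta$ we have $\beta(\theta)<m$.

If $(i,j)$ is not exceptional, or if $v(\eps)>0$, then $v_\theta(\eps R'_{ji})>0$. This follows from Lemma \ref{generic} in the first case and from Proposition \ref{diagonal} in the second. Then $Q$ is congruent to $1$ or, when $i=j$, possibly to $1+\eps$. Both are units.

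There remains the case where $i=j$ is exceptional and $v(\eps)=0$. Then $a_i=m=e/2$, and $\omega\ge m-\beta>0$ at every irrational point. It suffices to show that $v_\theta(\gamma)>0$ or $v_\theta(\gamma-1)>0$. By duality we may assume that $\alpha_i<\theta<\alpha_i+\Delta^+$. By Proposition \ref{diagonal}(1), $v_\theta(\gamma)\ge0$, and we are done unless $\nu_{i-1}<\theta<\nu_i$.

In that case we claim that $\Delta^->0$ and $\nu_{i-1}<\alpha_i$. This is clear if $i=1$. If $i>1$, then $\nu$ breaks at $i-1$, so $m>g(i-1)+\kappa_{t,i-1}=g(i-1)+a_{i-1}$. Hence $g(i-1)<\Delta^-$, and $\nu_{i-1}\le\alpha_{i-1}+g(i-1)<\alpha_i$.

Choose an irrational $\theta'$ slightly smaller than $\alpha_i$. It lies in $(\nu_{i-1},\nu_i)$, and $v_{\theta'}(\gamma-1)>0$ by Proposition \ref{diagonal}(2). The expansion \eqref{green} of $\gamma$ is the same for $\theta$ and $\theta'$, so its constant term is $1$ modulo $\pi$. The valuations $v_\theta$ of its other terms are non-negative and irrational, hence positive. Therefore $v_\theta(\gamma-1)>0$.
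\end{proof}

\subsection{Isomorphism classes}

\begin{prop}\label{isomorphism}
Let $G$ have Hodge type $a$ and Newton polygon $\nu$. If $m\ge\max(m_0,\bb,\nn,\nn')$, then $G[\pi^m]$ determines $G$.
\end{prop}

\begin{proof}
By Propositions \ref{factor} and \ref{isogeny}, all the chains in $\cX_m(A)$ have the invariants $(a,\nu)$. By Proposition \ref{criterion}(2), it suffices to prove that $\cL_m(A)\subset(1-\varphi)\cM$ for every normalized chain with these invariants. The group $\cL_m(A)$ is generated by the families $\eps E_{ij}$ supported on one class $t$, with $v(\eps)\ge m-w_t(i,j)$. By Lemma \ref{loss}, we need
\[ w_t(i,j)+\Lambda_{t,\theta}(e_i,e_j^*)<m+1\qquad\text{for all }\theta.\]
If $(i,j)$ is not exceptional, the left side is at most $\delta(\theta)+\beta(\theta)$, by Lemmas \ref{twobounds}(1) and \ref{generic}. If it is exceptional, then $i\in\{c,c+1\}$, and the left side is at most $\delta(\theta)+\max(\rho_i,\beta(\theta))$, by Lemma \ref{twobounds}(2) and Corollary \ref{entries}.

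Now $\delta(\theta)+\beta(\theta)<m+1$ by Lemma \ref{numerical}. Also $\delta(\theta)+\rho_i\le g(c)+\rho_i<m+1$. This follows from $m\ge\nn'$ if $0<c<h$, and from $m\ge m_0\ge\rho_i$ otherwise.
\end{proof}

\subsection{Groups with a filtration}

\begin{prop}\label{filtered}
Let $\underline G$ have datum $\mu$ and Newton polygon $\nu$, and let $m\ge e$. If $m\ge\bb(\mu,\nu)$, then $G[\pi^m]$ determines the isogeny class of $G$. If $m\ge\nn(\mu,\nu)$, then $\underline G[\pi^m]$ determines $\underline G$.
\end{prop}

\begin{proof}
Let $a$ be the Hodge type of $G$. We have $m\ge m_0(a)$. Lemma \ref{monotone} gives $\bb(a,\nu)\le\bb(\mu,\nu)$ and $\beta^a\le\beta^\mu$. So the first assertion follows from Proposition \ref{isogeny}.

Suppose that $m\ge\nn(\mu,\nu)$. Then $m\ge\bb(\mu,\nu)$. Indeed, if $g^\mu(r)\ge1/2$, the $r$-th term of $\bb$ is at most $\lfloor2g^\mu(r)\rfloor+\kappa_r^\mu$. Otherwise it is at most $1+\lfloor e/2\rfloor\le e$. So all the chains in $\cX_m(A)$ have datum $\mu$ and Newton polygon $\nu$. By Proposition \ref{criterion}(2), it suffices to prove that $\cL_m(A)\subset(1-\varphi)\cM^{\Fil}$ for any such normalized chain.

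We first note that
\begin{equation}\label{room}
\delta^\mu(\theta)+\max\big(e/2,\beta^\mu(\theta)\big)<m+1\qquad\text{for all }\theta.
\end{equation}
This follows from Lemma \ref{numerical}, together with $2\delta^\mu(\theta)<m+1$ and $e\le m$.

Let $x=\eps E_{ij}$ be a generator of $\cL_m(A)$ supported on the class of $t$, and write $A_t=\pi^{a_t}U$. If $a_{t,j}\le a_{t,i}$, put $x'=x$ and $t'=t$. If $a_{t,j}>a_{t,i}$, put $x'=\varphi^{-1}x$ and $t'=t-1$, so that
\[ x'_{t'}=\eps\pi^{a_{t,j}-a_{t,i}}\,(U^{-1}e_i)(e_j^*U).\]
In both cases $x'_{t'}=\eps'u\xi$, with $u$ and $\xi$ integral, $v(\eps')\ge m-e/2$, and $\eps'\xi R_{t'}u=\eps(R_t)_{ji}$. By Lemma \ref{generic} and Corollary \ref{entries}, the last element has valuation at least $m-\max(e/2,\beta^\mu(\theta))$.

Now place $x'$ at the position $et'$ of the refined chain $\widetilde A$. The function $\delta$ of this chain is $\delta^\mu$, and the diagonal block of its resolvent at this position is $R_{t'}$. By \eqref{room} and Lemma \ref{twobounds}(2), Lemma \ref{loss} applies to $\widetilde A$. It gives $y\in\cM$ with $y-\varphi y=x'$, such that $(\varphi y)_s$ preserves $\Fil^{[l]}M_s$ for all $s$ and all $l<e$. Since $\varphi y=y-x'$ is integral, it lies in $\cM^{\Fil}$. Hence
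\[ \varphi x'=(1-\varphi)\varphi y\in(1-\varphi)\cM^{\Fil}.\]
If $x'=\varphi^{-1}x$, we are done. If $x'=x$, then $v(\eps)\ge m-e+a_{t,i}\ge a_{t,i}$, so $x_tM_t\subset\Fil^{[0]}M_t$ and $x\in\cM^{\Fil}$. We conclude by writing $x=\varphi x+(1-\varphi)x$.
\end{proof}

\section{Optimality}

\subsection{A necessary condition}

We will use chains with entries in $L$. For these, the slope projectors are the spectral projectors of $B=B_f$, grouped according to the valuation of the eigenvalue.

\begin{lemm}\label{necessary}
Let $B\in\GL_h(L)$ and $x\in M_h(L)$, and put $\Phi(y)=B\sigma(y)B^{-1}$. Suppose that $Ox\subset(1-\Phi)M_h(O)$. Then $x^+$ is integral, and so is $B^nx^0B^{-n}$ for every $n\in\ZZ$.
\end{lemm}

\begin{proof}
On the part of slope zero, $\Ad(B)$ preserves an $O_L$-lattice. So $\Ad(B)^N$ tends to $1$ there as $N$ becomes more divisible. Choose $N$ such that $(1-\Ad(B)^N)y^0$ is integral for all integral $y$.

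Let $z\in O$ be fixed by $\sigma^N$, and write $zx=(1-\Phi)y$ with $y$ integral. Then $y-\sigma^Ny$ is fixed by $\Phi$, so it equals $y^0-\sigma^Ny^0$. Hence
\[ \sum_{n=0}^{N-1}\sigma^n(z)\Ad(B)^nx^0=y^0-\Phi^Ny^0=(y-\sigma^Ny)+(1-\Ad(B)^N)\sigma^Ny^0\]
is integral. Let $z$ run through an $O_L$-basis of the ring fixed by $\sigma^N$. The matrix $(\sigma^n(z))_{z,n}$ is invertible over $O$, so $\Ad(B)^nx^0$ is integral for $0\le n<N$. As $N$ can be taken arbitrarily large and $\Ad(B)^N\to1$, this holds for all $n\in\ZZ$.

By Lemma \ref{solve}, we now have $Ox^0\subset(1-\Phi)M_h(O)$, and so $O(x^++x^-)\subset(1-\Phi)M_h(O)$. Put $y_n=\Ad(B)^nx^+$ for $n\ge0$, and $y_n=-\Ad(B)^nx^-$ for $n<0$. Then for all $z\in O$
\[ \sum_n\sigma^n(z)y_n\in M_h(O)+M_h(K)^{\Phi=1}.\]
Let $-j$ be the least valuation of an entry of the $y_n$, and suppose that $j\ge1$. The reduction modulo $\pi$ of $\sum\sigma^n(z)\pi^jy_n$ then lies in the image of $M_h(O)^{\Phi=1}$, which is finite. But this reduction is a non-zero linear combination of finitely many powers $\bar z^{q^n}$, so it takes infinitely many values. This is a contradiction. Hence all the $y_n$ are integral, and in particular $y_0=x^+$.
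\end{proof}

\subsection{The examples}

Fix a Hodge type $a$, an admissible polygon $\nu$, and $0<r<h$. Given $z_0=1$ and $z_1,\dots,z_h\in O_L$ with $z_h$ a unit, define $U\in\GL_h(O_L)$ by
\begin{gather*}
(Uy)_1=-(z_1y_1+\dots+z_ry_r+y_{r+1}),\qquad (Uy)_l=y_{l-1}\quad(2\le l\le r),\\
(Uy)_l=y_{l+1}+z_ly_r\quad(r<l\le h),
\end{gather*}
where $y_{h+1}=0$. Let $A_1=\pi^{a_1}U$, and $A_t=\pi^{a_t}$ for $2\le t\le f$. This chain is normalized, of Hodge type $a$, and $B=\pi^\alpha U$. The computations below take place in the commutative field $L(T)$, to which we adjoin roots of $\pi$ when needed. Put $R=(1-BT)^{-1}$ and
\[ \Psi=\sum_{l=0}^hz_l\,\pi^{H(l)-H(r)}\,T^{l-r},\]
and let $\Psi_{<r}$ be the sum of the terms with $l<r$.

\begin{lemm}\label{companion}
One has $\det(1-BT)=\pi^{H(r)}T^r\Psi$, $R_{r,r+1}=-1/\Psi$ and $R_{rr}=\Psi_{<r}/\Psi$.
\end{lemm}

\begin{proof}
We solve $(1-BT)y=se_r+s'e_{r+1}$. Put $y_0=(Uy)_1$. The rows $l\le r$ give
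\[ y_l=\pi^{H(l)-H(r)}T^{l-r}(y_r-s)\qquad(0\le l<r).\]
The rows $l>r$ give $y_{r+1}=s'+\sum_{l>r}z_l\pi^{H(l)-H(r)}T^{l-r}y_r$. The definition of $y_0$ then reads $\Psi y_r=\Psi_{<r}s-s'$. The pivots of this elimination are monomials, so $\det(1-BT)$ is a monomial times $\Psi$. Its value at $T=0$ determines the monomial.
\end{proof}

The Newton polygon is thus the lower convex hull of the points $(l,H(l)+v(z_l))$. Let $\Psi_0$ correspond to the choice $z_l=\pi^{g(l)}$ at the vertices of $\nu$ and $z_l=0$ elsewhere. Its Newton polygon is $\nu$. In particular every admissible polygon occurs, as is known by \cite{KR}. (For $h=1$ this is trivial.)

\begin{prop}\label{lowerisog}
If $m_0(a)\le m<\bb(a,\nu)$, some group with invariants $(a,\nu)$ is not determined up to isogeny by its truncation of level $m$.
\end{prop}

\begin{proof}
Choose $r$ attaining the maximum in $\bb$, and shift the origin so that $\kappa_r=\kappa_{f,r}$. Take the chain attached to $\Psi_0$, and replace $A_f$ by $(1+\eps E_{r+1,r})A_f$ with $\eps=-\pi^{m-\kappa_r}$. This is a modification of level $m$. It multiplies $\det(1-BT)$ by $1-\eps R_{r,r+1}$, so it replaces $\Psi_0$ by $\Psi_0+\eps$.

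If $m-\kappa_r<g(r)$, the new polygon passes below $\nu$ at $r$. Otherwise $r$ is a vertex of $\nu$ and $m-\kappa_r=g(r)$, and the new polygon passes above $\nu$ at $r$.
\end{proof}

\begin{lemm}\label{extremal}
In each of the following cases one can choose the $z_l$, with Newton polygon $\nu$, so that $x^+$ or some $B^nx^0B^{-n}$ has an entry of valuation at most $-\lfloor Y\rfloor$:
\begin{enumerate}
\item $x=E_{r+1,r}$ and $Y=g(r)+g(r')$, where $r'=r$ or $r'=r+1$;
\item $x=E_{rr}$ and $Y=g(r)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a rational function $\Omega$, let $[\Omega]_{\lambda,n}$ be the coefficient of $T^n$ in its Laurent expansion for $\theta$ slightly smaller than $\lambda$, minus the same coefficient for $\theta$ slightly larger than $\lambda$. Then $v([\Omega]_{\lambda,n})\ge v_\lambda(\Omega)+n\lambda$. By \eqref{jump}, $[R]_{\lambda,n}=B^nP^\lambda$.

The vector $\pi^{\alpha_{r+1}}B^{-1}e_{r+1}=U^{-1}e_{r+1}$ is integral. We evaluate $B^nx^0B^{-n}$ on this vector if $r'=r+1$, and on $e_{r+1}$ in the other cases, and we take the $r$-th coordinate. By Lemma \ref{companion} the result is, up to sign,
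\[ \Sigma_n(\Psi)=\sum_{\lambda'}[\Omega_1]_{\lambda',n}\,[\Omega_2]_{\lambda',-n},\]
where $\lambda'$ runs through the slopes of $\nu$ and
\[ (\Omega_1,\Omega_2)=\Big(\frac1\Psi,\ \frac{(\pi^{\alpha_{r+1}}T)^{r'-r}}\Psi\Big)\ \text{ in case (1)},\qquad(\Omega_1,\Omega_2)=\Big(\frac{\Psi_{<r}}\Psi,\ \frac1\Psi\Big)\ \text{ in case (2)}.\]
For all $\theta$ we have
\begin{equation}\label{sizes}
v_\theta(1/\Psi)=-g_\theta(r),\qquad v_\theta(\pi^{\alpha_{r+1}}T/\Psi)=-g_\theta(r+1),\qquad v_\theta(\Psi_{<r}/\Psi)\ge0 .
\end{equation}

\emph{The principal slope.} In case (1), assume for the moment that $(r+r')/2$ is not a vertex of $\nu$, and let $\lambda$ be the slope of $\nu$ there. In case (2), let $\lambda=\nu_r$. Let $[l_0,l_0+\ell]$ be the segment of slope $\lambda$, and put $d=r-l_0$, $d'=r'-l_0$ and $Z=\pi^\lambda T$.

For $0<j<\ell$, let $\Psi_j$ be obtained from $\Psi_0$ by setting $z_{l_0+j}=\pi^{\lceil g(l_0+j)\rceil}$. Its Newton polygon is still $\nu$, and
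\[ \Psi_j=\pi^{g(r)}Z^{-d}(Q+E),\qquad Q=1+\eta Z^j+Z^\ell,\qquad 0\le v(\eta)<1,\quad v_\lambda(E)>0.\]
The same formula with $\eta=0$ gives $\Psi_0$. Let $c_N$ be the coefficient of $Z^N$ in the expansion of $1/Q$ at $0$, minus the same coefficient in the expansion at $\infty$. Then
\[ c_0=1,\qquad c_j=-\eta,\qquad c_{-\ell}=-1,\qquad c_{j-2\ell}=\eta,\qquad c_N=0\quad(-\ell<N<0).\]
If we discard $E$, the term $\lambda'=\lambda$ of $\Sigma_n$ becomes $\pi^{-Y}C$, where
\[ C=c_{n-d}\,c_{-n-d'}\ \text{ in case (1)},\qquad C=(c_n+1_{j<d}\,\eta\,c_{n-j})\,c_{-n-d}\ \text{ in case (2)}.\]
We choose $j$ and $n$ as follows. A dash means that only $\Psi_0$ is used.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\text{condition}&j&n&C\\\hline
(1)&d+d'=\ell&-&d&-1\\
(1)&d+d'>\ell&2\ell-d-d'&d&\eta\\
(1)&d+d'<\ell&\ell-d-d'&\ell-d'&\eta\\
(2)&d=\ell&-&0&-1\\
(2)&2d\le\ell&\ell-d&\ell-d&\eta\\
(2)&d<\ell<2d&\ell-d&-d&-\eta
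\end{array}
\]

\emph{The error terms.} Consider the two lines with a dash. Restoring $E$ changes the principal term by an element of valuation $>-Y$. The terms with $\lambda'\ne\lambda$ also have valuation $>-Y$. In case (1) this is because $g_{\lambda'}(r)+g_{\lambda'}(r')<Y$. In case (2) it is because $g_{\lambda'}(r)<g(r)$ for $\lambda'\ne\nu_{r+1}$, while $v_{\lambda'}(\Psi_{<r}/\Psi)>0$ for $\lambda'=\nu_{r+1}$. So $\Sigma_n(\Psi_0)$ has valuation $-Y$.

In the other four lines we consider $\Sigma_n(\Psi_j)-\Sigma_n(\Psi_0)$. For all $\theta$ we have $v_\theta(\Psi_j-\Psi_0)\ge v_\theta(\Psi_0)+v(\eta)$. So passing from $\Psi_0$ to $\Psi_j$ changes each $\Omega_i$ by an element that satisfies the bound \eqref{sizes} improved by $v(\eta)$. For $\theta=\lambda$, discarding $E$ alters this change by an element of strictly larger valuation than the improved bound. For $\lambda'\ne\lambda$, the sum of the two bounds \eqref{sizes} is $>-Y$, because the relevant point $(r+r')/2$ or $r$ is interior to the segment. Therefore
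\[ \Sigma_n(\Psi_j)-\Sigma_n(\Psi_0)=\pm\eta\,\pi^{-Y}+(\text{terms of valuation}>v(\eta)-Y).\]
The left side lies in $L$. So $v(\eta)-Y$ is an integer, and it must be $-\lfloor Y\rfloor$. One of $\Psi_0$ and $\Psi_j$ therefore has the required property.

\emph{The remaining case.} Suppose that in case (1) we have $r'=r$ and that $\nu$ breaks at $r$. Take $\Psi=\Psi_0$. The entry $(r,r+1)$ of $x^+$ is
\[ \sum_{\lambda>\lambda'}[1/\Psi]_{\lambda,0}\,[1/\Psi]_{\lambda',0}.\]
For $\lambda=\nu_{r+1}$ the leading term of $[1/\Psi]_{\lambda,0}$ is $\pi^{-g(r)}c_0$. For $\lambda'=\nu_r$ it is $\pi^{-g(r)}c_{-\ell}$. All the other slopes give valuations $>-g(r)$. So this entry has valuation $-2g(r)$.
\end{proof}

\begin{prop}\label{lowerisom}
If $m_0(a)\le m<\max(\nn,\nn')$, some group with invariants $(a,\nu)$ is not determined by its truncation of level $m$.
\end{prop}

\begin{proof}
By duality we may assume that $m<\lfloor g(r)+g(r')\rfloor+\kappa_r$ with $r'\in\{r,r+1\}$, or that $m<\lfloor g(r)\rfloor+\rho_r$. Shift the origin so that the maximum defining $\kappa_r$, or $\rho_r$, is attained at $t=f$. Take the chain of Lemma \ref{extremal}, and let $x=\pi^{m-\kappa_r}E_{r+1,r}$ in the first case and $x=\pi^{m-\rho_r}E_{rr}$ in the second. Placed at $t=f$, the elements of $Ox$ belong to $\cL_m(A)$.

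Suppose that the group is determined at level $m$. By Proposition \ref{criterion}(1), each $zx$ is then of the form $(1-\varphi)y$ with $y\in\cM$. This equation gives $zx=y_f-B\sigma(y_f)B^{-1}$. So Lemma \ref{necessary} applies, and it contradicts Lemma \ref{extremal}.
\end{proof}

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

In Theorem \ref{thB}, the upper bounds are Propositions \ref{isogeny} and \ref{isomorphism}. They are attained by Lemma \ref{small} and Propositions \ref{lowerisog} and \ref{lowerisom}.

In Theorem \ref{thA}, sufficiency is Proposition \ref{filtered}. For necessity, apply Propositions \ref{lowerisog} and \ref{lowerisom} to the Hodge type $\mu$, noting that $m\ge e\ge m_0$. They give two groups with the same truncation that are not isogenous, or not isomorphic. The first admits a filtration for $\mu$ by Lemma \ref{monotone}, and the isomorphism of truncations carries this filtration to the second.\qed

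\begin{rema}
Theorem \ref{thA} shows that, from the level $e$ on, the worst case occurs for the most general Hodge type. This is false below the level $e$. Take $f=1$, $h=3$, $e=20$, and let $\nu$ have slopes $(1,15,15)$. By Theorem \ref{thB}, the largest isomorphism number is $14$ for the Hodge type $(0,11,20)$. It is $15$ for the more special type $(1,10,20)$. For $L=\QQ_p$, by contrast, isomorphism numbers can only go down under specialization with constant Newton polygon \cite{LNV}.
\end{rema}

\section{$\mu$-ordinary $p$-divisible groups}

\subsection{The smallest truncation that detects them}

The group $X^{ord}$ of \cite[\S3.1]{BH} is given by the chain $A_t=\pi^{\mu_t}$. In this part $H$, $\alpha_i$ and $\kappa_r$ are attached to $\mu$. We use the following result of \cite[\S3.2]{BH}: a group that satisfies the Pappas--Rapoport condition for $\mu$ and has Newton polygon $H$ is isomorphic to $X^{ord}$. It is stated there for ordered data. This is no restriction, since such a group has Hodge type $\mu$, and so admits a filtration for any ordering by Lemma \ref{monotone}.

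\begin{proof}[Proof of Theorem \ref{thC}]
Suppose that $H$ breaks at $r$ and that $m\le\kappa_{t,r}$ for some $t$. Then $\mu_{t,r}$ and $\mu_{t,r+1}$ lie in $[m,e-m]$. Multiply $A_t$ on the right by the matrix of the transposition $(r,r+1)$. This changes neither the Hodge type nor the truncation of level $m$. It replaces the distinct Newton slopes $\alpha_r$ and $\alpha_{r+1}$ by their average. So (1) implies (2).

Assume (2), and let $A'\in\cX_m(A)$ satisfy the Pappas--Rapoport condition for $\mu$. Let $\nu'\ge H$ be its Newton polygon, and let $r$ be a point where $H$ breaks. We claim that for each $t$
\[ \pi^{-H_t(r)}\textstyle\bigwedge^rA'_t\equiv u_t\,\pi^{-H_t(r)}\bigwedge^rA_t\pmod\pi\]
for some unit $u_t$.

Suppose first that $\mu_{t,r}<m$, and expand the minors of $A'_t=\pi^{\mu_t}+\pi^mX$. A term with $l\ge1$ factors taken from $\pi^mX$ has valuation at least $lm+H_t(r-l)>H_t(r)$. So the claim holds with $u_t=1$. Otherwise $e-\mu_{t,r+1}<m$, and the same argument applies to the minors of size $h-r$ of $pA_t'^{-1}$. By Jacobi's formula, the minors of size $r$ of $A'_t$ are, up to sign, the complementary minors of $A_t'^{-1}$ multiplied by $\det A'_t$. The Pappas--Rapoport condition gives $v(\det A'_t)=v(\det A_t)$, and the claim follows.

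The reduction of $\pi^{-H(r)}\bigwedge^r(A'_f\cdots A'_1)$ is thus diagonal, with a non-zero entry at $e_1\wedge\dots\wedge e_r$. The corresponding $\sigma$-linear map is not nilpotent, so $\nu'(r)=H(r)$. The convex polygon $\nu'\ge H$ passes through all the vertices of $H$, and is therefore equal to $H$. Hence the group is isomorphic to $X^{ord}$.
\end{proof}

\end{document}
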